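\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\GSpinc}{\operatorname{Spin}^c}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{A short proof that Hantzsche-Wendt manifolds\\ of dimension greater than three are not spin$^c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By showing that a spin$^c$ structure would produce a dense betweenness relation on a finite set, we obtain a short, self-contained proof of the theorem of Lutowski, Popko and Szczepa\'nski that Hantzsche-Wendt manifolds of dimension greater than three have no such structure.
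\end{abstract}

\section{Introduction}

A closed orientable flat $n$-manifold is a quotient $X=\R^n/\Gamma$, where $\Gamma$ is a discrete, cocompact and torsion-free subgroup of $\SO(n)\ltimes\R^n$. We write $(B,b)$ for the isometry $x\mapsto Bx+b$ and put $\pi(B,b)=B$. The first Bieberbach theorem (see \cite{Sz12}) gives an exact sequence
\[
0\longrightarrow L\longrightarrow\Gamma\stackrel{\pi}{\longrightarrow}G\longrightarrow 1,
\]
in which the group $L$ of translations is a lattice of rank $n$ and the holonomy group $G\subset\SO(n)$ is finite. If $G\cong C_2^{n-1}$, then $X$ is called a \emph{Hantzsche-Wendt manifold} and $\Gamma$ a \emph{Hantzsche-Wendt group}, abbreviated to \emph{HW-manifold} and \emph{HW-group}. These manifolds have odd dimension \cite{MR99} and the rational homology of a sphere \cite{Sz83}, and $G$ acts diagonally in some basis of $L$ \cite{RS05}.

Let $\lambda_n\colon\Spin(n)\to\SO(n)$ be the double covering. The group
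\[
\GSpinc(n)=(\Spin(n)\times S^1)/\langle(-1,-1)\rangle
\]
carries two homomorphisms, $\lambda[x,z]=\lambda_n(x)$ and $\delta[x,z]=z^2$. The kernel of $\lambda$ is the central subgroup $S^1$, and $(\lambda,\delta)$ is a double covering of $\SO(n)\times S^1$. A \emph{spin$^c$ structure} on $X$ is a principal $\GSpinc(n)$-bundle with a $\lambda$-equivariant bundle map to the oriented orthonormal frame bundle of $X$, see \cite{F00}.

Miatello and Podest\'a \cite[Example 4.6]{MP06} showed that HW-manifolds of dimension $n\geq5$ are not spin. G\k{a}sior and Szczepa\'nski \cite{GS13} ruled out spin$^c$ structures for $n=5$ and for the family of cyclic HW-manifolds, and conjectured the general case. The conjecture was proved by Lutowski, Popko and Szczepa\'nski \cite{LPS22}. They use Stiefel-Whitney classes to translate it into a question about a matrix and a set $S\subset\{1,\ldots,n\}$. They then bring the matrix to a standard form and exclude the cases $|S|=n$, $n-1$ and $n-2$ by three separate arguments.

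In this note we give a shorter proof of their theorem. It uses no characteristic classes, no standard forms and no division into cases. We show that among any three elements of $S$ exactly one lies between the other two, in a suitable sense, and that between any two elements there lies a third. For a finite set with more than one element this is impossible.

Several ingredients come from earlier work. Lifting $\pi$ to $\GSpinc(n)$ and comparing squares of the lifts is the method of \cite{GS13}. The equations of Proposition \ref{prop:equations} are the instances $|U|=2,3$ of the equation defining a spin$^c$ set in \cite[Definition 7.4]{LPS22}. The bound $|S|\geq n-2$ and the use of torsion-freeness on triples of indices also appear there (Proposition 9.4, Lemmas 6.1 and 8.4). The passage from betweenness to order is classical, see \cite{HK17}. What is new is the reading of the equations as a dense betweenness relation, which replaces the matrix analysis of \cite[Sections 6, 8 and 9]{LPS22}. Everything we need about HW-manifolds is proved below.

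The note is organized as follows. In Section 2 we choose elements $\gamma_1,\ldots,\gamma_n$ of a HW-group and compute the squares of their double and triple products. In Section 3 we derive two equations from a spin$^c$ structure. Section 4 shows that they have no solution.

\section{Hantzsche-Wendt groups}

This section collects the facts about $\Gamma$ that we need. Throughout, $X=\R^n/\Gamma$ is a HW-manifold of dimension $n\geq3$. We identify translations with vectors and write $\Z_2=\Z/2$.

The elements of $G$ are commuting orthogonal involutions, so we may assume that they are diagonal in the standard basis $e_1,\ldots,e_n$. Having order $2^{n-1}$, the group $G$ then consists of all diagonal matrices in $\SO(n)$. For $(B,b)\in\Gamma$ we have
\begin{equation}\label{eq:square}
(B,b)^2=b+Bb\in L,
\end{equation}
and this vector is twice the orthogonal projection of $b$ to the fixed space of $B$. Since $\Gamma$ is torsion-free, it follows that $-I\notin G$. Hence $n$ is odd and $G$ contains the matrices $B_1,\ldots,B_n$ given by
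\[
B_ie_i=e_i,\qquad B_ie_j=-e_j\quad(j\neq i).
\]
The first lemma is well known, compare \cite{MR99} and \cite[Theorem 3.1]{RS05}.

\begin{lm}\label{lm:basis}
There are elements $\gamma_i=(B_i,b_i)\in\Gamma$, $1\leq i\leq n$, whose squares $t_i=\gamma_i^2\in\R e_i$ form a basis of $L$.
\end{lm}

\begin{proof}
Let $p_i$ be the orthogonal projection to $\R e_i$. For $v\in L$ we have $2p_i(v)=v+B_iv\in L$, so the non-zero group $p_i(L)$ is discrete. Let $t_i$ be its generator. Then $L\subset\Z t_1\oplus\cdots\oplus\Z t_n$.

The elements of $\Gamma$ with linear part $B_i$ are $(B_i,b+v)$, where $b$ is fixed and $v$ runs through $L$. Their squares $2p_i(b)+2p_i(v)$ lie in $L\cap\R e_i\subset\Z t_i$ and fill a coset of $2\Z t_i$. This coset does not contain $0$, because $\Gamma$ is torsion-free. So it contains $t_i$. In particular $t_i\in L$ for every $i$, and $t_1,\ldots,t_n$ is a basis of $L$.
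\end{proof}

Fix such elements and write $b_i=\sum_k b_{ik}t_k$. Note that $b_{ii}=\frac12$. For $i\neq j$ the linear part of $\gamma_i\gamma_j$ fixes the $t_k$ with $k\neq i,j$ and negates $t_i$ and $t_j$. Its translation part is $b_i+B_ib_j$, so by \eqref{eq:square}
\begin{equation}\label{eq:pair}
(\gamma_i\gamma_j)^2=\sum_{k\neq i,j}2(b_{ik}-b_{jk})\,t_k .
\end{equation}
In particular, the coefficients in this sum are integers.

\begin{df}
For $i,j\neq k$ put
\[
d_k(i,j)=2(b_{ik}-b_{jk})\bmod 2\ \in\Z_2.
\]
We say that $k$ \emph{separates} $i$ and $j$ if $d_k(i,j)=1$. In that case $i,j,k$ are distinct.
\end{df}

Directly from the definition, for $i,j,l\neq k$,
\begin{equation}\label{eq:additive}
d_k(i,i)=0,\qquad d_k(i,j)=d_k(j,i),\qquad d_k(i,l)=d_k(i,j)+d_k(j,l).
\end{equation}

\begin{lm}\label{lm:triple}
Let $i,j,k$ be distinct. Then, modulo $2L$,
\begin{equation}\label{eq:triple}
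(\gamma_i\gamma_j\gamma_k)^2\equiv\bigl(1+d_i(j,k)\bigr)t_i+\bigl(1+d_j(i,k)\bigr)t_j+\bigl(1+d_k(i,j)\bigr)t_k .
\end{equation}
If $n>3$, then $d_i(j,k)$, $d_j(i,k)$ and $d_k(i,j)$ are not all equal to $1$.
\end{lm}

\begin{proof}
The linear part of $\gamma=\gamma_i\gamma_j\gamma_k$ fixes $t_i,t_j,t_k$ and negates the other basis vectors. Its translation part $b_i+B_ib_j+B_iB_jb_k$ has coordinates
\[
\tfrac12+b_{ji}-b_{ki},\qquad b_{ij}-\tfrac12-b_{kj},\qquad b_{ik}-b_{jk}+\tfrac12
\]
at $t_i,t_j,t_k$, respectively. Now \eqref{eq:triple} follows from \eqref{eq:square}.

If all three values are $1$, then $\gamma^2=2v$ with $v\in\Z t_i+\Z t_j+\Z t_k$. The translation $\tau=(I,v)\in\Gamma$ commutes with $\gamma$, so $(\tau^{-1}\gamma)^2=1$. For $n>3$ the linear part of $\tau^{-1}\gamma$ is not the identity, and we have found an element of order two in $\Gamma$, which is impossible.
\end{proof}

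\begin{ex}
The three-dimensional HW-group, whose manifold is spin, is given by $b_1=(\frac12,\frac12,0)$, $b_2=(0,\frac12,\frac12)$ and $b_3=(\frac12,0,\frac12)$. Here each index separates the other two, so the assumption $n>3$ is needed.
\end{ex}

\section{Spin$^c$ structures and separation}

Our next aim is to see what a spin$^c$ structure says about the numbers $d_k(i,j)$. The following lemma is a special case of \cite[Theorem 1]{GS13}. We include a proof.

\begin{lm}\label{lm:lift}
If $X$ has a spin$^c$ structure, then there is a homomorphism $\varphi\colon\Gamma\to\GSpinc(n)$ with $\lambda\varphi=\pi$.
\end{lm}

\begin{proof}
The space $H^2(X,\R)$ is the $G$-invariant part of $H^2(\R^n/L,\R)=\Lambda^2(\R^n)^*$. It is zero, since $G$ acts diagonally in the basis $dx_i\wedge dx_j$, $i<j$, and $B_i$ negates $dx_i\wedge dx_j$.

Let $P$ be a spin$^c$ structure and $Q$ the circle bundle associated with it by $\delta$. The curvature of any connection on $Q$ is exact, so after subtracting a $1$-form we get a flat connection on $Q$. Together with the flat Levi-Civita connection it lifts, through the covering $(\lambda,\delta)$, to a flat connection on $P$. The pull-back of $P$ to $\R^n$ therefore has a parallel section $\sigma$ lying over the constant frame $(e_1,\ldots,e_n)$. The group $\Gamma$ permutes the parallel sections, and the formula $\gamma\cdot\sigma=\sigma\,\varphi(\gamma)$ defines the required homomorphism.
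\end{proof}

\begin{prop}\label{prop:equations}
If $X$ has a spin$^c$ structure, then there are $s_1,\ldots,s_n\in\Z_2$ such that
\begin{equation}\label{eq:two}
\sum_{k\neq i,j}s_k\,d_k(i,j)=1+s_i+s_j
\end{equation}
for all distinct $i,j$, and
\begin{equation}\label{eq:three}
s_i\,d_i(j,k)+s_j\,d_j(i,k)+s_k\,d_k(i,j)=1
\end{equation}
for all distinct $i,j,k$.
\end{prop}

\begin{proof}
Take $\varphi$ from Lemma \ref{lm:lift} and put $u_i=\varphi(\gamma_i)$. The element $u_i^2=\varphi(t_i)$ lies in the central subgroup $\ker\lambda=S^1$. It equals its own inverse, since $\gamma_j$ conjugates $t_i$ to its inverse for $j\neq i$. Thus
\[
u_i^2=\varphi(t_i)=(-1)^{s_i}
\]
for some $s_i\in\Z_2$. In particular, $\varphi$ is trivial on $2L$.

As $n$ is odd, the element $\omega=e_1\cdots e_n$ is central in the Clifford algebra of $\R^n$, and $e_i\omega\in\Spin(n)$ covers $B_i$. So $u_i=[e_i\omega,z_i]$ for some $z_i\in S^1$, and $u_iu_j=-u_ju_i$ for $i\neq j$. For distinct indices this gives
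\[
(u_iu_j)^2=(-1)^{1+s_i+s_j},\qquad (u_iu_ju_k)^2=(-1)^{1+s_i+s_j+s_k}.
\]
Applying $\varphi$ to \eqref{eq:pair} and \eqref{eq:triple} and comparing the exponents, we obtain \eqref{eq:two} and \eqref{eq:three}.
\end{proof}

\section{Non-existence of spin$^c$ structures}

It remains to show that the two equations cannot be solved when $n\geq5$. We first restate them in terms of separation.

\begin{lm}\label{lm:betweenness}
Let $n\geq5$, let $s_1,\ldots,s_n\in\Z_2$ satisfy \eqref{eq:two} and \eqref{eq:three}, and put $S=\{i:s_i=1\}$. Then:
\begin{enumerate}
\item[(i)] $S$ has at least three elements;
\item[(ii)] any two distinct elements of $S$ are separated by an element of $S$;
\item[(iii)] among any three distinct elements of $S$, exactly one separates the other two.
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{eq:three} every three-element set of indices meets $S$, so $|S|\geq n-2\geq3$. For distinct $i,j\in S$ the right-hand side of \eqref{eq:two} is $1$, so some term on the left is non-zero. This is (ii). For distinct $i,j,k\in S$, equation \eqref{eq:three} says that either one or all three of them separate the other two, and Lemma \ref{lm:triple} excludes the second possibility.
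\end{proof}

We can now prove the theorem of \cite{LPS22}.

\begin{thm}
A Hantzsche-Wendt manifold of dimension $n\geq5$ has no spin$^c$ structure.
\end{thm}

\begin{proof}
Suppose that it has one, and let $S$ be the set given by Proposition \ref{prop:equations} and Lemma \ref{lm:betweenness}. Fix $p\in S$. For $m,k\in S\setminus\{p\}$ write $m\prec k$ if $m$ separates $p$ and $k$. This relation is irreflexive by definition.

It is also transitive. Let $l\prec m\prec k$. Since $l$ separates $p$ and $m$, property (iii) gives $d_m(l,p)=0$, and by \eqref{eq:additive}
\[
d_m(l,k)=d_m(l,p)+d_m(p,k)=0+1=1.
\]
So $m$ separates $l$ and $k$, and in particular $l\neq k$. Now (iii) gives $d_l(m,k)=0$, hence
\[
d_l(p,k)=d_l(p,m)+d_l(m,k)=1+0=1,
\]
that is, $l\prec k$.

Thus $\prec$ is a strict partial order on the finite set $S\setminus\{p\}$, which is non-empty by (i). Let $k$ be a minimal element. By (ii) some $m\in S$ separates $p$ and $k$. Then $m\prec k$, a contradiction.
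\end{proof}

\end{document}
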